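\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assertion}{Assertion}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title{Boundary stabilizations of knots without primitive slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct hyperbolic knots which are not $\gamma$-primitive for any slope $\gamma$, but for which the boundary stabilization of every minimal genus Heegaard splitting is stabilized. This disproves a conjecture of Moriah.
\end{abstract}

\maketitle

\section{Introduction}

A {\it boundary stabilization} of a Heegaard splitting is obtained by tubing the Heegaard surface to a parallel copy of a boundary component. The operation raises the genus and produces a weakly reducible splitting, so it is a natural place to look for unstabilized splittings of non-minimal genus. It also has to be taken into account when one asks whether an amalgamation is stabilized (see \cite{B}). However, it is hard to decide whether a given boundary stabilization is stabilized. In \cite{M1}, Yoav Moriah shows that this is so whenever the original splitting is $\gamma$-primitive for some slope $\gamma$. He conjectures that for knots there is no other reason: if a knot in $S^3$ is not $\gamma$-primitive, then a boundary stabilization of a minimal genus Heegaard splitting of its exterior is not stabilized (\cite[Conjecture~6.3]{M2}, also in the problem list \cite{G}). Moriah and Eric Sedgwick \cite{M-S} find twisted torus knots which satisfy the hypothesis, and conjecture the conclusion for them.

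In this paper we disprove Moriah's conjecture. For each $t\ge 3$ we give a hyperbolic knot of tunnel number $t$ such that no minimal genus splitting is $\gamma$-primitive for any $\gamma$, while the boundary stabilization of every minimal genus splitting is stabilized (Theorem~\ref{main} and Corollary~\ref{cor}). The destabilization comes from a handle slide which turns the boundary stabilization of one splitting into the ordinary stabilization of a second one. Both splittings are obtained by tubing a free tangle decomposition along the knot, a construction used by Kanji Morimoto \cite{Mo} and, for bridge spheres, by George Mossessian \cite{Mos}. Tangles with a non-primitive string are made from unknotting tunnels by Jo\~ao Nogueira \cite{N}. The idea of excluding a primitive meridian by gluing free tangles with a complicated map is due to Tao Li and Ruifeng Qiu \cite{L-Q}. To control all of the minimal genus splittings, we apply a theorem of Jesse Johnson, Yair Minsky and Moriah \cite{J-M-M} to infinitely many Dehn fillings.

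\section{Preliminaries}

All 3-manifolds and closed surfaces are orientable, and $N(\cdot)$ stands for a regular neighborhood. For a knot $K$ in $S^3$, we write $E(K)$ for its exterior, $\mu$ and $\lambda$ for a meridian and a longitude, and $K(\gamma)$ for the Dehn filling of slope $\gamma$.

A {\it Heegaard splitting} of genus $g$ is a decomposition $E(K)=V\cup_\Sigma W$, where $V$ is a handlebody, and $W$ is a compression body made of a collar of $\partial E(K)$ and $g-1$ 1-handles. The {\it tunnel number} of $K$ is the least possible value of $g-1$. A {\it complete disk system} for $W$ consists of $g-1$ disjoint disks in $W$ whose boundaries lie in $\Sigma$ and are independent in $H_1(\Sigma;\Z/2)$. Any such system cuts $W$ into a torus times an interval.

The {\it stabilization} of the splitting is obtained by transferring from $V$ to $W$ a neighborhood of a boundary parallel arc in $V$. A splitting which arises in this way is {\it stabilized}. Now let $v$ be an arc in $W$ which is vertical in the collar and misses the 1-handles. The {\it boundary stabilization} is obtained by transferring $N(\partial E(K)\cup v)$ from $W$ to $V$. It is a splitting of genus $g+1$, well defined up to isotopy, and its handlebody is
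$$\cl\big(W\setminus N(\partial E(K)\cup v)\big).$$
Equivalently, it is the amalgamation with the standard genus two splitting of a collar of $\partial E(K)$, see \cite{M2}.

A simple closed curve in the boundary of a handlebody is {\it primitive} if it represents a member of a basis of the fundamental group. This holds if and only if it meets the boundary of some disk transversely in one point \cite{Z}. If the genus is at least two, a primitive curve is therefore disjoint from some essential disk. The splitting $V\cup_\Sigma W$ is {\it $\gamma$-primitive} if an annulus in $W$ joins a curve of slope $\gamma$ in $\partial E(K)$ to a curve in $\Sigma$ which is primitive in $V$. The knot $K$ is {\it $\gamma$-primitive} if some minimal genus splitting of $E(K)$ is.

\medskip\noindent
{\bf Subsurface projections}

Let $F$ be a compact connected surface of positive genus with four boundary components. The {\it arc and curve graph} of $F$ has a vertex for each isotopy class of essential arcs and of essential non-peripheral simple closed curves. Two classes with disjoint representatives span an edge. We write $d_F$ for the distance, and the distance between two sets is the least distance between their members. The distance between two curves in the usual curve graph is at most twice their $d_F$-distance \cite[Lemma~2.2]{M-M}.

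Suppose that $F$ lies in a closed surface $\Sigma$, with $\partial F$ essential in $\Sigma$. For an essential curve $c\subset\Sigma$ in minimal position with $\partial F$, let $\pi_F(c)$ be the set of vertices given by the components of $c\cap F$. It is empty only if $c$ can be isotoped off $F$. If $\Sigma$ is a Heegaard surface, then $d_F(\Sigma)$ denotes the distance between the projections of the boundaries of the essential disks on one side and those on the other side. We need the following special cases of two known results.

\begin{theorem}[{\cite[Theorem~1.1]{J-M-M}}]\label{JMM}
There is a constant $c_1$, depending only on $g$ and the topological type of $F$, with the following property. Let $\Sigma\supset F$ be a Heegaard surface of a closed 3-manifold $M$ with $d_F(\Sigma)>c_1$. Then each Heegaard surface of $M$ of genus at most $g$ is isotopic to a surface containing $F$.
\end{theorem}

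\begin{theorem}[{\cite[Theorem~4.6 and Lemma~6.2]{M-M}}]\label{MM}
There is a constant $c_2$, depending only on the genus of $\Sigma$, with the following property. Given essential curves $x,y\subset\Sigma$, there are only finitely many isotopy classes of subsurfaces $F$ for which $\pi_F(x)$ and $\pi_F(y)$ are non-empty and at distance greater than $c_2$.
\end{theorem}

We also use the following standard fact about compression bodies.

\begin{proposition}\label{system}
Let $V\cup_\Sigma W$ be a Heegaard splitting of $E(K)$, and $c\subset\Sigma$ a simple closed curve which is freely homotopic in $W$ into $\partial E(K)$. Then $W$ has a complete disk system disjoint from $c$.
\end{proposition}

\begin{proof}
Take a complete disk system meeting $c$ in as few points as possible, and suppose that the intersection is not empty. Cutting $W$ along the system gives a product $T'\times I$, where the torus $T'$ contains two scars for each disk.

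The element $c$ fixes a vertex of the tree dual to the lifts of the disks to the universal cover of $W$. Hence the cyclic edge path of $c$ backtracks. This means that some arc $\beta$ of $c\cap T'$ has both ends on one scar, say of the disk $D$, and closes up through this scar to a loop which is null-homotopic in $T'$. The two boundary curves of a neighborhood in $T'$ of the union of $\beta$ and the scar then bound disks $D_1,D_2$ in $W$, disjoint from the system. Each meets $c$ in fewer points than $D$ does. Since $[\partial D]=[\partial D_1]+[\partial D_2]$ in $H_1(\Sigma;\Z/2)$, one of them can replace $D$ in the system, a contradiction.
\end{proof}

\section{Heegaard splittings from a free tangle decomposition}

In this section we obtain two Heegaard splittings from a tangle decomposition of a knot, and relate them by a boundary stabilization. We then study the Heegaard surfaces which contain the decomposing surface.

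Let $\widehat S\subset S^3$ be a closed connected surface of genus $t-1\ge1$ which meets a knot $K$ transversely in four points. Put $E=E(K)$, $T=\partial E$ and $S=\widehat S\cap E$, so that $\chi(S)=-2t$. The surface $S$ cuts $E$ into two pieces $A$ and $B$. Its boundary cuts $T$ into four meridional annuli
$$a_1,\ b_1,\ a_2,\ b_2$$
in this cyclic order, where $a_i\subset\partial A$ and $b_i\subset\partial B$. The core of each annulus generates $H_1(E)$. Hence in $\pi_1(A)$ or $\pi_1(B)$ it has infinite order and is not a proper power. We suppose that the decomposition has the following property.

\medskip\noindent
{\bf Property 1}
\begin{enumerate}
\item $A$ and $B$ are handlebodies (necessarily of genus $t+1$).
\item There is a properly embedded disk $D_A\subset A$ ($D_B\subset B$ resp.) which meets $a_1$ ($b_1$ resp.) in a single spanning arc and is disjoint from $a_2$ ($b_2$ resp.).
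\end{enumerate}

The frontier of $N(a_1\cup D_A)$ in $A$ is a disk. It splits $A$ into a solid torus in which $a_1$ is longitudinal and a genus $t$ handlebody $A'$ containing $a_2$. We define $B'$ in the same way.

\subsection{Sliding a handle along the knot}

Let $E^+=E\cup(T\times[0,1])$, where $T=T\times\{0\}$. This is another copy of the exterior of $K$. We put
\begin{align*}
V_A&=A\cup\big((a_1\cup b_2\cup a_2)\times[0,\tfrac13]\big),\\
W_A&=B\cup\big(b_1\times[0,\tfrac13]\big)\cup\big(T\times[\tfrac13,1]\big).
\end{align*}
The closure of $V_A\setminus A'$ is a solid torus, attached to $A'$ along the longitudinal annulus $a_2$ and along a disk. Thus $V_A$ is homeomorphic to $A'$ with a 1-handle attached. Similarly $W_A$ is a boundary connected sum of $B'$ and $T\times I$. Hence $\Sigma_A=\partial V_A$ is a Heegaard surface of $E^+$ of genus $t+1$. It consists of $S$, the annulus $b_2$, and one more annulus, which we call the {\it outer annulus}.

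Exchanging the roles of $A$ and $B$, we get a splitting $V_B\cup_{\Sigma_B}W_B$ with
$$V_B=B\cup\big((b_1\cup a_2\cup b_2)\times[0,\tfrac13]\big).$$

\begin{proposition}\label{slide}
The boundary stabilization of $\Sigma_A$ is isotopic to the stabilization of $\Sigma_B$. The same holds with $A$ and $B$ exchanged.
\end{proposition}

\begin{proof}
For an arc $\ell\subset T$, we write
$$\widehat\ell=\big(\partial\ell\times[0,\tfrac12]\big)\cup\big(\ell\times\{\tfrac12\}\big).$$
Take a spanning arc $\ell=\ell_1\cup\ell_0\cup\ell_2$ of the annulus $a_1\cup b_2\cup a_2$ such that $\ell_1=D_A\cap a_1$, $\ell_0$ spans $b_2$, and $\ell_2$ spans $a_2$. We show that the handlebodies of both splittings are isotopic to $N(B\cup\widehat\ell_2)$.

We first consider the boundary stabilization of $\Sigma_A$. Choose a point $p\in\Int b_2\setminus\ell$, and use the vertical arc $\{p\}\times[\frac13,1]$ of $W_A$. The resulting handlebody is
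$$B\cup\big(b_1\times[0,\tfrac13]\big)\cup\big(\cl(T\setminus N(p))\times[\tfrac13,\tfrac23]\big).$$
The punctured torus $\cl(T\setminus N(p))$ is a regular neighborhood of $b_1\cup\ell$, so this handlebody is isotopic to $N(B\cup\widehat\ell\,)$. Now
$$\Delta=D_A\cup\big((\ell_1\cup\ell_0)\times[0,\tfrac12]\big)$$
is an embedded disk whose interior misses $B\cup\widehat\ell$. Since $D_A$ misses $a_2$, the boundary of $\Delta$ consists of three arcs: an initial subarc of $\widehat\ell$, the arc $(D_A\cap S)\cup\ell_0$ in $\partial B$, and the vertical arc $(\ell_0\cap\ell_2)\times[0,\frac12]$. We push the first arc across $\Delta$ onto the third, sliding its foot along the second. This takes $\widehat\ell$ to $\widehat\ell_2$, and so takes $N(B\cup\widehat\ell\,)$ to $N(B\cup\widehat\ell_2)$.

Next we consider the stabilization of $\Sigma_B$. Choose $p'\in\Int a_2\setminus\ell_2$. Then $w=\{p'\}\times[0,\frac13]$ is a properly embedded arc in $V_B$. Extend the arc $D_B\cap b_1$ through $a_2$ to an arc $m$ ending at $p'$. Since $D_B$ misses $b_2$, the disk $D_B\cup(m\times[0,\frac13])$ is bounded by $w$ and an arc in $\Sigma_B$. Thus $w$ is boundary parallel, and the handlebody of the stabilization is
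$$B\cup\big(\cl((b_1\cup a_2\cup b_2)\setminus N(p'))\times[0,\tfrac13]\big).$$
The punctured annulus here collapses to $b_1\cup\ell_2\cup b_2$. Hence this handlebody is also isotopic to $N(B\cup\widehat\ell_2)$.
\end{proof}

\subsection{Adapted surfaces}

Proposition~\ref{slide} requires no disk crossing $a_2$ or $b_2$. For the rest of this section we suppose the following in addition.

\medskip\noindent
{\bf Property 2}\quad
The core of $a_2$ ($b_2$ resp.) is not primitive in $A$ ($B$ resp.).

\begin{remark}\label{nonprim}
Each component of $\partial S$ is freely homotopic in $V_A$ to the core of $a_2$. This core lies in $A'$, and both $\pi_1(A)$ and $\pi_1(V_A)$ have the form $\pi_1(A')*\Z$. Hence no component of $\partial S$ is primitive in $V_A$. The same holds for $V_B$.
\end{remark}

Let $M$ be either $E^+$, or a Dehn filling $K(\gamma)$ of $E^+$ with $\gamma\ne\mu$. Put $G=\cl(M\setminus E)$. This is $T\times[0,1]$ or a solid torus, and $\mu$ has infinite order in $\pi_1(G)$. The four annuli are thus $\pi_1$-injective on both sides, and by van Kampen's theorem $\mu$ has infinite order in $\pi_1(M\setminus S)$.

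We say that a closed surface in $M$ is {\it adapted} if it meets $E$ in $S$ and meets $G$ in two properly embedded annuli. From now on we push $\Int b_2\subset\Sigma_A$ and $\Int a_2\subset\Sigma_B$ slightly into $G$. Then $\Sigma_A$ and $\Sigma_B$ are adapted Heegaard surfaces of every such $M$. Let $S^+$ be a regular neighborhood of $S$ in $\Sigma_A$, so that $\partial S^+\subset\Int G$.

\begin{assertion}\label{annuli}
\begin{enumerate}
\item A closed connected surface $\Lambda\subset \Int M$ which contains $S^+$ has genus at least $t+1$. If the genus is $t+1$, then $\Lambda$ is isotopic to an adapted surface.
\item An incompressible torus in $E^+$ which misses $S^+$ is boundary parallel.
\end{enumerate}
\end{assertion}

\begin{proof}
For (1), let $R=\cl(\Lambda\setminus S^+)$. It lies in $M\setminus S$, where its four boundary curves are homotopic to $\mu$. Thus $R$ has no disk component, and $\chi(\Lambda)=\chi(S)+\chi(R)\le-2t$. If equality holds, then $R$ consists of two annuli, and we assume this. For (2), let $R$ be the torus. In both cases it is enough to move $R$ into $\Int G$ by an isotopy fixing $S^+$.

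Minimize $|R\cap T|$ by such isotopies. The surface $R$ and the interiors of $a_i,b_i$ are $\pi_1$-injective in $M\setminus S$, and $A$, $B$, $G$ are irreducible. An innermost disk argument therefore shows that each curve of $R\cap T$ is essential in $R$ and is a core of some $a_i$ or $b_i$.

Suppose that $R$ meets $A$, and let $R_0$ be a component of $R\cap A$. A handlebody contains no incompressible torus, so $R_0$ is an incompressible annulus with boundary in $a_1\cup a_2$. It cannot join $a_1$ to $a_2$, because the core of $a_1$ is primitive and that of $a_2$ is not. Hence $\partial R_0$ bounds an annulus in one $a_i$. An incompressible annulus cuts a handlebody into handlebodies, so these two annuli bound a solid torus in $A$. They are longitudinal in it, since the core of $a_i$ is not a proper power. Thus $R_0$ is parallel into $a_i$, and pushing an outermost such annulus into $G$ reduces $|R\cap T|$. This contradiction shows that $R$ misses $A$. Likewise $R$ misses $B$.
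\end{proof}

\begin{assertion}\label{two}
If $q\ge2$, then each adapted Heegaard surface of $K(1/q)$ is isotopic to $\Sigma_A$ or $\Sigma_B$.
\end{assertion}

\begin{proof}
The two annuli are incompressible in the solid torus $G$, so they are boundary parallel. Since they are disjoint, each joins adjacent curves of $\partial S$. By symmetry we may suppose that they cut $G$ into solid tori $G_0,G_1,G_2$ which meet $T$ in $a_1\cup a_2$, $b_1$, $b_2$ respectively. The meridian $\mu$ winds $q$ times around $G$. Hence it winds $q$ times around one of the $G_i$, which we call exceptional, and it is a longitude of the other two.

If an amalgamated product of two free groups over $\Z$ is free, then a generator of $\Z$ is primitive in one of the factors \cite{Sh}. So, by Property~2, the group $\pi_1(A)*_{\pi_1(a_2)}\pi_1(G_0)$ is not free if $G_0$ is exceptional, and $\pi_1(B)*_{\pi_1(b_2)}\pi_1(G_2)$ is not free if $G_2$ is exceptional. But these are subgroups of the fundamental groups of the handlebodies $A\cup G_0$ and $B\cup G_1\cup G_2$. Thus $G_1$ is exceptional. The two annuli are then parallel to $b_2$ and to $a_1\cup b_2\cup a_2$, and the surface is isotopic to $\Sigma_A$.
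\end{proof}

\subsection{Disks}

Let $\D_A$ ($\D_B$ resp.) be the set of essential curves in $S$ which bound disks in $A$ ($B$ resp.). These curves are not peripheral in $S$, and both sets are non-empty by Property~1. The next assertion is a case of an observation of Masur and Schleimer \cite[Section~11]{Ma-S}. We include a proof.

\begin{assertion}\label{proj}
Let $\Sigma$ be an adapted Heegaard surface of $M$, and $V$ the side of $\Sigma$ containing $A$. For each essential disk $D$ in $V$, the set $\pi_S(\partial D)$ is non-empty, and each of its members is within distance $3$ of $\D_A$. The same holds for the other side and $\D_B$.
\end{assertion}

\begin{proof}
The group $\pi_1(A)$ injects into $\pi_1(V)$. Hence no component of $\partial S$ bounds a disk in $V$, and an essential curve in $S$ which bounds a disk in $V$ belongs to $\D_A$. This settles the case $\partial D\subset S$.

Otherwise $\partial D$, in minimal position, alternates between essential arcs in $S$ and spanning arcs of the two annuli $\Sigma\cap G$. Call an arc in $S$ {\it original} if it is isotopic to an arc of $\partial D\cap S$. Since the arcs of $\partial D\cap S$ are disjoint, it is enough to find one original arc within distance $2$ of $\D_A$.

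Call a disk $D'\subset V$ with $\partial D'\subset\Sigma$ {\it admissible} if
\begin{enumerate}
\item $\partial D'$ meets $\Sigma\cap G$ in spanning arcs, and
\item at least one arc of $\partial D'\cap S$ is original, and at most one is not.
\end{enumerate}
The disk $D$ is admissible. Fix a disk $\Delta\subset V$ with $\partial\Delta\in\D_A$, and take an admissible disk $D'$ with $|D'\cap\Delta|$ minimal. By an innermost disk argument, $D'\cap\Delta$ contains no circles. If it is empty, we are done. If not, let $\delta$ be an arc of $D'\cap\Delta$ which is outermost in $\Delta$. Surgery on $D'$ along the outermost subdisk gives two disks $D_1,D_2$. They can be made disjoint from $D'$, and each meets $\Delta$ in fewer components than $D'$ does. There are two cases.

\medskip\noindent
{\bf Case 1}\quad The ends of $\delta$ lie on the same arc of $\partial D'\cap S$.

Then one of the disks, say $D_1$, has its boundary in $S$. If $\partial D_1$ were inessential in $S$, then the arcs of $\partial D_2\cap S$ would be isotopic to those of $\partial D'\cap S$. So $D_2$ would be admissible, contradicting minimality. Hence $\partial D_1\in\D_A$, and this curve is disjoint from an original arc.

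\medskip\noindent
{\bf Case 2}\quad The ends of $\delta$ lie on different arcs of $\partial D'\cap S$.

Then each $\partial D_i\cap S$ contains one new arc, and the arcs of $\partial D'\cap S$ which miss $\delta$ are divided between $D_1$ and $D_2$. So for one of the disks, say $D_1$, every arc other than the new one is original. By minimality $D_1$ is not admissible. Hence the new arc $\beta$ is the whole of $\partial D_1\cap S$. Thus $\partial D_1$ crosses one annulus $R$ of $\Sigma\cap G$ exactly once and misses the other. In particular $\beta$ is essential in $S$. The frontier of $N(D_1\cup R)$ in $V$ is a disk whose boundary cuts a pair of pants containing $\beta$ off $S$. This boundary belongs to $\D_A$ and misses $\beta$, and $\beta$ misses an original arc of $\partial D'$.

\medskip
In each case an original arc is within distance $2$ of $\D_A$.
\end{proof}

\begin{assertion}\label{dcp}
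Let $\Sigma$ be an adapted Heegaard surface of $M$. Then $d_S(\Sigma)\ge d_S(\D_A,\D_B)-6$. If $d_S(\D_A,\D_B)>8$, then we also have the following.
\begin{enumerate}
\item $\Sigma$ is strongly irreducible, that is, essential disks on opposite sides of $\Sigma$ always intersect.
\item An essential curve in $\Sigma$ which misses an essential disk on each side is parallel to a component of $\partial S$.
\end{enumerate}
\end{assertion}

\begin{proof}
The inequality follows from Assertion~\ref{proj}. Members of the projections of disjoint curves are at distance at most $1$. So if (1) failed we would have $d_S(\D_A,\D_B)\le7$. If a curve as in (2) had non-empty projection, we would have $d_S(\D_A,\D_B)\le 3+1+1+3$. Hence such a curve can be isotoped into one of the annuli $\Sigma\cap G$.
\end{proof}

\section{Main result}

Let $K$, $S$, $A$, $B$ be as at the beginning of Section~3. Let $c_1$ be the constant of Theorem~\ref{JMM} for $g=t+1$ and $F=S$, and let $c_2$ be the constant of Theorem~\ref{MM} for genus $t+1$. Both depend only on $t$. In this section we make two assumptions. Knots which satisfy them are constructed in Section~5.

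\medskip\noindent
{\bf Assumption 1}\quad The decomposition $E=A\cup_S B$ has Properties~1 and~2.

\medskip\noindent
{\bf Assumption 2}\quad $d_S(\D_A,\D_B)>6+\max\{2,c_1,c_2\}$.

\begin{theorem}\label{main}
Under Assumptions~1 and~2, the following hold.
\begin{enumerate}
\item The exterior of $K$, and every $K(\gamma)$ with $\gamma\ne\mu$, has Heegaard genus $t+1$.
\item Each minimal genus Heegaard surface of the exterior is carried to $\Sigma_A$ or $\Sigma_B$ by a homeomorphism of the exterior.
\item $K$ is not $\gamma$-primitive for any slope $\gamma$.
\item The boundary stabilization of every minimal genus Heegaard splitting of the exterior is stabilized.
\item $K$ is hyperbolic.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)\quad Let $\gamma\ne\mu$. By Assertion~\ref{dcp}, Theorem~\ref{JMM} applies to the subsurface $S^+$ of the Heegaard surface $\Sigma_A$ of $K(\gamma)$. So each Heegaard surface of $K(\gamma)$ of genus at most $t+1$ can be isotoped to contain $S^+$. By Assertion~\ref{annuli}, it has genus exactly $t+1$ and is isotopic to an adapted surface. A Heegaard surface of $E^+$ is also one of $K(\gamma)$, and $\Sigma_A$ has genus $t+1$. This proves (1).

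\medskip
(2)\quad Let $E^+=V\cup_\Lambda W$ be a splitting of genus $t+1$. For $q\ge2$, let $W(q)$ and $W_A(q)$ be the handlebodies obtained from $W$ and $W_A$ by $1/q$ filling. By the proof of (1) and Assertion~\ref{two}, there is a homeomorphism $h_q$ of $K(1/q)$ which takes $\Lambda$ to $\Sigma_A$ or $\Sigma_B$. By symmetry we may suppose that $h_q(\Lambda)=\Sigma_A$ for all $q$ in an infinite set $Q$. Note that $h_q$ need not preserve the filling solid torus.

Fix essential disks $D\subset V$ and $D'\subset W$. By Assertions~\ref{proj} and~\ref{dcp}, the projections of $\partial D$ and $\partial D'$ to $h_q^{-1}(S)$ are non-empty and at distance greater than $c_2$. By Theorem~\ref{MM}, the subsurfaces $h_q^{-1}(S)$ fall into finitely many isotopy classes in $\Lambda$. After shrinking $Q$ to an infinite subset and isotoping the $h_q$, we may therefore suppose that there is one curve $c\subset\Lambda$ such that $h_q(c)$ is the core of the outer annulus of $\Sigma_A$ for all $q\in Q$.

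The core of the outer annulus is a non-trivial $q$-th power in $\pi_1(W_A(q))$. A fixed element of the free group $\pi_1(V)$ is a non-trivial $q$-th power for only finitely many $q$. So, after discarding finitely many members of $Q$, we have
$$h_q(V)=V_A,\qquad h_q(W(q))=W_A(q),$$
and $c$ is a non-trivial $q$-th power in $\pi_1(W(q))$.

We claim that $c$ is freely homotopic in $W$ into $\partial E^+$. We have
$$\pi_1(W)=\Z^2*\Phi,\qquad \pi_1(W(q))=\big(\Z^2/\langle\mu\lambda^q\rangle\big)*\Phi,$$
where $\Z^2=\pi_1(\partial E^+)$ and $\Phi$ is free. If $c$ were conjugate into $\Phi$, then retracting onto $\Phi$ would show that one non-trivial element of $\Phi$ is a $q$-th power for all $q\in Q$. This is impossible. Suppose that $c$ has cyclically reduced syllable length $m\ge2$. A non-trivial element of $\Z^2$ lies in $\langle\mu\lambda^q\rangle$ for at most one $q$. So for large $q$ the cyclically reduced length of $c$ in $\pi_1(W(q))$ is still $m$. But a $q$-th power which is not conjugate into a factor has length at least $2q$, which is again impossible for large $q$. This proves the claim.

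By Proposition~\ref{system}, $W$ has a complete disk system $D_1,\dots,D_t$ disjoint from $c$. Fix $q\in Q$. We may suppose that the curves $h_q(\partial D_i)$ miss the outer annulus. They then lie on the copy of $B$ which the incompressible annulus $b_1$ cuts off $W_A(q)$. They are null-homotopic in $W_A(q)$, hence in this copy of $B$. So they bound disjoint disks in $W_A$, and these form a complete disk system. Therefore $h_q|_V\colon V\to V_A$ extends over neighborhoods of the disks $D_i$, and then over the remaining product region. The result is a homeomorphism of $E^+$ taking $\Lambda$ to $\Sigma_A$.

\medskip
(3)\quad By (2) and symmetry, it is enough to show that $\Sigma_A$ is not $\gamma$-primitive for any $\gamma$. Suppose that a curve $c\subset\Sigma_A$ is primitive in $V_A$ and is joined to $\partial E^+$ by an annulus in $W_A$. Then $c$ misses an essential disk in $V_A$, and by Proposition~\ref{system} it misses an essential disk in $W_A$. By Assertion~\ref{dcp}, $c$ is parallel to a component of $\partial S$. This contradicts Remark~\ref{nonprim}.

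\medskip
(4)\quad This follows from (2) and Proposition~\ref{slide}.

\medskip
(5)\quad Suppose that $R\subset E^+$ is an incompressible torus which is not boundary parallel. Since $\Sigma_A$ is strongly irreducible, we can isotope $R$ so that each curve of $R\cap\Sigma_A$ is essential in both surfaces \cite[Lemma~6]{Sc}. Take the number of curves to be minimal. It is not zero, since $R$ cannot lie in $V_A$ or in $W_A$. Thus $R$ meets each side in incompressible annuli, none of which is parallel into $\Sigma_A$.

As in \cite{H}, each side contains an essential disk disjoint from $R$. Indeed, take an essential disk on that side which meets $R$ minimally. If it does meet $R$, then an outermost arc gives a boundary compression of one of the annuli, and this produces an essential disk disjoint from all of them. By Assertion~\ref{dcp}, every curve of $R\cap\Sigma_A$ is therefore parallel to a component of $\partial S$. Hence $R$ can be isotoped off $S^+$, contradicting Assertion~\ref{annuli}.

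So $K$ is not a satellite knot. Its tunnel number is $t\ge2$ by (1), so it is neither trivial nor a torus knot. By Thurston's theorem \cite{T}, $K$ is hyperbolic.
\end{proof}

\section{Example}

In this section we fix $t\ge3$ and construct a knot satisfying Assumptions~1 and~2.

Let $J$ be a tunnel number one knot which is not $\mu$-primitive. Such knots are given by Morimoto, Sakuma and Yokota \cite{M-S-Y}. Slide an unknotting tunnel $\tau$ of $J$ so that it is a loop meeting $J$ in one point, and let $P$ be the 3-ball complementary to a small neighborhood of that point. Put
$$X=\cl\big(P\setminus N(\tau\cap P)\big),\qquad \alpha=J\cap P.$$
Then $\partial X$ is a torus, $\cl(S^3\setminus X)$ is a solid torus, and $\alpha$ is a properly embedded arc in $X$. The manifold $A_0=\cl(X\setminus N(\alpha))$ is the exterior of $J\cup\tau$, so it is a genus two handlebody. Let $a$ be the annulus $A_0\cap N(\alpha)$, and let $S_0=\cl(\partial A_0\setminus a)$.

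\begin{claim}\label{c1}
The core of $a$ is not primitive in $A_0$, and $S_0$ is incompressible in $A_0$.
\end{claim}

\begin{proof}
A meridian disk of $N(\alpha)$, punctured by $J$, is an annulus joining the core of $a$ to a meridian of $J$. So if the core were primitive, the splitting of $E(J)$ given by $\tau$ would be $\mu$-primitive.

A compressing disk for $S_0$ would be an essential disk in $A_0$ missing $a$. The core of $a$ would then be conjugate into a cyclic free factor of $\pi_1(A_0)$. Since it generates $H_1(E(J))$, it would generate this factor and be primitive, which we have excluded.
\end{proof}

Take two copies of the pair $(S^3,\partial X)$ and a Heegaard surface of $S^3$ of genus $t-3$. Form the connected sum of these three pairs, away from the arcs, so that the two copies of $X$ lie on opposite sides. We obtain a surface $\widehat S\subset S^3$ of genus $t-1$. Each of its sides $Y_1,Y_2$ is a boundary connected sum $X\natural U$, where $U$ is a handlebody of genus $t-2$. Let $\kappa_i\subset Y_i$ be the union of the arc $\alpha\subset X$ and a boundary parallel arc in $U$.

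\begin{claim}\label{c2}
Suppose that $\kappa_i$ is moved by an ambient isotopy of $Y_i$ $(i=1,2)$, not necessarily fixing $\widehat S$, so that the union of the two tangles is a knot. Then the resulting decomposition has Properties~1 and~2.
\end{claim}

\begin{proof}
The exterior of $\kappa_1$ in $Y_1$ is $A=A_0\natural A_1$, where $A_1$ is the exterior of the boundary parallel arc in $U$. So $A$ is a handlebody. Let $a_1$ be the annulus around the boundary parallel arc, and let $a_2=a$. A disk of parallelism for that arc gives $D_A$. An element of a free factor which is primitive in the whole free group is primitive in the factor. So the core of $a_2$ is not primitive in $A$, by Claim~\ref{c1}. The same applies to $\kappa_2$. Since the union is a knot, each $a_i$ is adjacent to each $b_j$, and the annuli occur in the required cyclic order.
\end{proof}

To arrange Assumption~2, we compare these tangles with trivial ones. In $(Y_i,\kappa_i)$, replace the summand $(X,\alpha)$ by a solid torus with a boundary parallel arc, using any identification of the boundary tori which matches the endpoints of the arcs. We obtain a handlebody $H_i$ with $\partial H_i=\widehat S$, and a trivial 2-string tangle $\kappa_i^0\subset H_i$. It joins the same pairs of points as $\kappa_i$ does.

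\begin{claim}\label{c3}
A simple closed curve in $\widehat S\setminus\kappa_i$ which bounds a disk in $Y_i\setminus\kappa_i$ also bounds a disk in $H_i\setminus\kappa_i^0$.
\end{claim}

\begin{proof}
The handlebody $A_1$ is attached to $A_0$ along a disk in $S_0$. The space $S_0\cup A_1$ contains the curve, and it is a subspace of the exteriors of both tangles. By Claim~\ref{c1} and the loop theorem, the map
$$\pi_1(S_0\cup A_1)=\pi_1(S_0)*\pi_1(A_1)\longrightarrow\pi_1(A_0)*\pi_1(A_1)$$
is injective. Hence the curve is null-homotopic in $S_0\cup A_1$, and so in $H_i\setminus\kappa^0_i$. Dehn's lemma gives the disk.
\end{proof}

Ichihara and Saito \cite[Theorem~1]{I-S} prove the following. Given a Heegaard surface of positive genus in a closed 3-manifold, and positive integers $b$ and $n$, there is a knot in $b$-bridge position with respect to this surface whose bridge splitting has distance greater than $n$. Here the distance is measured in the curve graph of the punctured surface, between the sets of curves which bound disks in the knot complement on the two sides.

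We apply this to $H_1\cup_{\widehat S}H_2$, with $b=2$ and $n\ge 12+2\max\{2,c_1,c_2\}$, and obtain a knot $k$. Both $\kappa_i^0$ and $k\cap H_i$ are trivial 2-string tangles, so an ambient isotopy of $H_i$ takes the first to the second. Its restriction to $\widehat S$ extends, by means of a collar, to an ambient isotopy of $Y_i$. Let $\kappa_i'$ be the image of $\kappa_i$, and put
$$K=\kappa_1'\cup\kappa_2'\subset Y_1\cup Y_2=S^3.$$

The tangles $\kappa'_i$ and $k\cap H_i$ join the same pairs of points, so $K$ is a knot. It satisfies Assumption~1 by Claim~\ref{c2}. The isotopies of $Y_i$ and $H_i$ agree on $\widehat S$. Hence, by Claim~\ref{c3}, the curves of $\D_A$ bound disks in $H_1\setminus k$ and the curves of $\D_B$ bound disks in $H_2\setminus k$. It follows that $d_S(\D_A,\D_B)>n/2$, and Assumption~2 holds. Theorem~\ref{main} now gives the following.

\begin{corollary}\label{cor}
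For each $t\ge3$ there is a hyperbolic knot $K\subset S^3$ of tunnel number $t$ which is not $\gamma$-primitive for any slope $\gamma$, and for which the boundary stabilization of every minimal genus Heegaard splitting of $E(K)$ is stabilized. In particular, Conjecture~6.3 of \cite{M2} is false.
\end{corollary}

\begin{remark}
The construction uses one copy of $X$ on each side of $\widehat S$, and this is why $t\ge3$. It does not decide the conjecture for knots of tunnel number one or two, which include the twisted torus knots of \cite[Conjecture~5.1]{M-S}.
\end{remark}

\end{document}
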